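\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{definition}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ben}{\operatorname{ben}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\veps}{\varepsilon}

\title{The typical factorization of Landau's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(n)$ be the maximal order of a permutation of $n$ letters, $P$ its
largest prime factor, and $\mu_1<\mu_2$ the first two primes not dividing
it. We prove that $(P-\mu_1)/\sqrt{8P}$ is asymptotically uniformly
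distributed on $[0,1]$ and that $|P-\mu_2|\le P^{1/7}$ for almost all $n$.
This confirms a prediction of Del\'eglise, Nicolas and Zimmermann. We also
give an asymptotic formula for $g(n)$ itself, and find the exact typical
order of the error terms for $g(n)$ and for $P$. All results are
unconditional.
\end{abstract}

\paragraph{Key words:} Landau's function, superchampion numbers, primes in
short intervals, Diophantine approximation.

\paragraph{Mathematics subject classification:} 11N56, 11N37, 11N05, 11J83.

\section{Introduction}

The largest order of an element of the symmetric group $\mathfrak S_n$ is
\begin{equation}
g(n)=\max_{\ell(M)\le n}M,\qquad\text{where}\quad
\ell(M)=\sum_{p^a\,\|\,M}p^a .
\end{equation}
This formula is due to Landau \cite{Lan}, who deduced from it that
$\log g(n)\sim\sqrt{n\log n}$. Massias, Nicolas and Robin \cite{MNR}
replaced the main term by $\sqrt{\Li^{-1}(n)}$, with an error comparable to
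that of the prime number theorem. Del\'eglise and Nicolas \cite{DN2} showed
that the Riemann hypothesis holds if and only if
$\log g(n)<\sqrt{\Li^{-1}(n)}$ for all $n\ge1$.

Let $P^+(g(n))$ be the largest prime factor of $g(n)$, and let
$\mu_1(n)<\mu_2(n)<\cdots$ be the primes not dividing $g(n)$. By adapting
Ramanujan's work on highly composite numbers \cite{Ram}, Nicolas
\cite{N68,N69,N70} proved that
\begin{equation}\label{old}
P^+(g(n))\sim\mu_1(n)\sim\sqrt{n\log n},\qquad g(n+1)\sim g(n).
\end{equation}
Upper bounds for $P^+(g(n))$ were given by Grantham \cite{Gra} and by
Del\'eglise and Nicolas \cite{DN1}. Under the Riemann hypothesis the latter
obtain
\[
P^+(g(n))\le\sqrt{\Li^{-1}(n)}+O\big(n^{3/8}(\log n)^{7/8}\big).
\]
The difficulty in both papers is to locate the primes below $P^+(g(n))$
that are missing from $g(n)$. Del\'eglise, Nicolas and Zimmermann
\cite[\S1.4]{DNZ} predicted that $\mu_1(n)$ can lie far below $P^+(g(n))$
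while $\mu_2(n)$ stays closer to it, and noted that any result of this kind
seemed hard to prove.

In estimates centred at $\sqrt{\Li^{-1}(n)}$, the oscillations of the
primes hide the finer behaviour of $g$. We centre ours at the superchampion
numbers (cf.\ \cite[\S\S4--5]{DNZ}). Put $c_1(t)=t$ and
$c_k(t)=t^k-t^{k-1}$ for $k\ge2$. For large real $x$, define $\rho$ and
$x=x_1>x_2>\cdots>1$ by
\begin{equation}\label{xk}
\rho=\frac{x}{\log x}=\frac{c_k(x_k)}{\log x_k},\qquad\text{and put}\quad
N=N_x=\prod_{k\ge1}\ \prod_{p<x_k}p .
\end{equation}
The superchampion $N$ minimizes $\ell(M)-\rho\log M$. Given $n$, let
$x=x(n)$ be the largest real number with $\ell(N_x)\le n$. Then
$x\sim\sqrt{n\log n}$, and
\begin{equation}
\widehat g(n)=N\exp\Big(\frac{n-\ell(N)}{\rho}\Big)
\end{equation}
is an explicit upper bound for $g(n)$. We put
$\Delta(n)=\log(\widehat g(n)/g(n))$. The estimate $\Delta(n)=O(1)$ is
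discussed in \cite[\S11.1]{DNZ}.

Our purpose is to determine how $g(n)$ and its factorization differ from
these models. In Section~\ref{secall} we prove that, for \emph{every} large
$n$,
\begin{equation}\label{intro1}
g(n)=\widehat g(n)\bigg(1+O\Big(\exp\Big(-\frac{\sqrt{\log n}}
{100(\log\log n)^2}\Big)\Big)\bigg),
\end{equation}
and that the last relation of \eqref{old} holds with the same error. In
Sections~\ref{secdelta} and~\ref{secP} we find the typical orders of
magnitude, in the sense of \S\ref{secnot}:
\begin{equation}\label{intro2}
\Delta(n)\asymp\frac{(\log x)^{8/5}}{x^{13/60}},\qquad
|P^+(g(n))-x|\asymp x^{17/120}(\log x)^{4/5}.
\end{equation}
In Section~\ref{secholes} we settle the prediction of \cite{DNZ}. For each
$u\in[0,1]$, the integers $n$ satisfying
\begin{equation}\label{intro3}
P^+(g(n))-\mu_1(n)\le u\sqrt{8P^+(g(n))}
\end{equation}
have natural density $u$, whereas $|P^+(g(n))-\mu_2(n)|\le3x^{17/120}$ for
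almost all $n$. The squares and the cubes dividing $g(n)$ obey similar
uniform laws, and the three laws are independent.

The estimates \eqref{intro1} and \eqref{intro2} depend on how well a real
number can be approximated by $\sum j_k\log x_k$ with small integers $j_k$.
This way of studying champion numbers goes back to Erd\H os \cite{Erd}.
Nicolas \cite{N71} combined it with the notion of benefit and with linear
forms in logarithms, and Erd\H os and Nicolas \cite{EN} applied it to
superabundant numbers. The volume count that produces $13/60$ is the
analogue of the one behind Nicolas's conjecture on the number of highly
composite numbers. Here it can be justified, because the ratios
$\log x_k/\log x$ move along a non-degenerate curve
(Section~\ref{secdio}).

The mechanism behind \eqref{intro3} is as follows. Once the number of
primes whose $k$th power divides $g(n)$ is fixed for every $k$, what
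remains of $n$ is spent on exchanging primes for larger ones. Exchanges
among fourth powers are the most profitable, then those among cubes,
squares and first powers. The remainder is therefore expanded greedily in a
mixed radix. By convexity, each digit appears in $g(n)$ as the depth of one
missing prime. Section~\ref{secexcess} shows that all large digits can be
realized.

We do not obtain limit laws for the two quantities in \eqref{intro2}. Nor
do we determine the maximal order of $\Delta(n)$, although
Proposition~\ref{omega} shows that it exceeds the typical order.

\subsection{Notation}\label{secnot}

\begin{enumerate}
\item The letters $p,q$ denote primes, and $p_i$ is the $i$th prime. The
number $x$ is always large. We write $L=\log x$,
$K=\lfloor\log^3L\rfloor$ and $\lambda_k=(\log x_k)/L$.

\item $S_k(M)=\{p: p^k\mid M\}$, so that
$\ell(M)=\sum_k\sum_{p\in S_k(M)}c_k(p)$. We denote by $P_k(n)$ the largest
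prime in $S_k(g(n))$ and by $Q_k(n)$ the least prime outside it. Thus
$P_1=P^+(g(n))$ and $Q_1=\mu_1$.

\item $b_k(p)=|c_k(p)-\rho\log p|$. For a finitely supported sequence of
integers $j=(j_k)$, we put $\Lambda(j)=\sum_kj_k\log x_k$.

\item The \emph{block} of $x$ is the interval of integers $n$ with
$x(n)=x$. It is nonempty only if some $x_k$ is a prime $p$, and it then has
$c_k(p)\le x$ elements. On it we put $\tau(n)=(n-\ell(N))/\rho\in[0,L)$.

\item ``Almost all'' refers to natural density. We say that $F(n)$ has
\emph{typical order} $H(n)$ if, for every $\veps>0$, there is $C$ such that
$H(n)/C\le F(n)\le CH(n)$ outside a set of upper density less than $\veps$.

\item $\delta=x^{-13/60}L^{8/5}$ and
\begin{align*}
(J_1,J_2,J_3,J_4)&=L^{-1/5}\,(x^{17/120},x^{17/120},x^{7/120},x^{2/120}),\\
(R_1,R_2,R_3,R_4)&=(x^{17/120},x^{17/120},x^{7/120},x^{3/120}).
\end{align*}
These choices give
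\begin{equation}\label{scales}
\delta J_2J_3J_4=L,\qquad J_k^2L^2=x^{1/k}\delta\quad(k=2,3,4).
\end{equation}
\end{enumerate}

There are $\asymp X^2/\log X$ integers $n$ with $X<x(n)\le2X$, and $x(n)$
is prime for all but $O(X^{3/2})$ of them. In questions of density it is
therefore enough to treat most primes $x\in(X,2X]$ and most of the $x$
integers in each of their blocks.

\subsection{Known results on lattices and sumsets}\label{sectools}

\paragraph{(B)} (Banaszczyk \cite{Ban}.) If the dual of a lattice
$\Gamma\subset\R^K$ has no nonzero vector of Euclidean length less than
$1$, then every point of $\R^K$ is within $K/2$ of $\Gamma$.

\paragraph{(KM)} (Kleinbock and Margulis \cite[Prop.~3.4 and
Th.~5.2]{KM}.) Call $f$ \emph{$C$-good} on an interval $I_0$ if, for every
subinterval $I$ and every $\veps>0$, the set $\{s\in I:|f(s)|<\veps\}$ has
measure at most $C(\veps/\sup_I|f|)^{1/4}|I|$. A maximum of absolute values
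of $C$-good functions is $C$-good.

If the first four derivatives at $0$ of an analytic map $(f_2,f_3,f_4)$
span $\R^3$, then for some $C$ and some interval $I_0$ centred at $0$, all
linear combinations of $1,f_2,f_3,f_4$ are $C$-good on $I_0$.

Let $h:I_0\to GL_4(\R)$ be continuous, and let $I$ be an interval whose
dilate by $81$ about its centre lies in $I_0$. Suppose that, for each
nonzero $w\in\bigwedge^r\Z^4$ ($1\le r\le4$), the sup norm $\|h(s)w\|$ is
$C$-good on $I_0$ and has supremum at least $1$ on $I$. Then the set of
$s\in I$ for which $h(s)\Z^4$ has a nonzero vector of norm less than $\eta$
has measure $O_C(\eta^{1/4}|I|)$.

\paragraph{(L)} (Lev \cite{Lev}.) Let $A_1,\dots,A_t$ be sets of integers,
each having at least $m\ge3$ elements and lying in an interval of $l+1$
integers. Suppose that none lies in an arithmetic progression of difference
greater than $1$. If $t\ge2\lceil(l-1)/(m-2)\rceil$, then $A_1+\dots+A_t$
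contains $t(m-1)$ consecutive integers.

\section{Primes in short intervals}

\subsection{Known estimates}

\begin{enumerate}
\item By the Brun--Titchmarsh inequality, an interval of length $v\ge2$
contains $O(v/\log v)$ primes.

\item By Ingham's theorem \cite{Ing}, for large $y$ there are
$\gg y^{2/3}/\log y$ primes within $y^{2/3}$ of $y$, on each side of $y$.

\item Fix $\nu\in(1/20,1/17)$ close to $1/20$ and a small $c_0>0$. Call an
integer $m$ \emph{poor} if $[m,m+m^\nu]$ contains fewer than
$c_0m^\nu/\log m$ primes, or if the primes of $(m,m+m^{0.07}]$ miss a
reduced class to some modulus at most $\log^3m$. For every $A$,
\begin{equation}\label{poor}
\#\{m\le Y: m\text{ is poor}\}\ll_AY/\log^AY .
\end{equation}
For the first condition this is Jia's theorem \cite{Jia}. For the second it
follows from Koukoulopoulos \cite[Th.~1.3]{Kou}, since $0.07>1/15$.
\end{enumerate}

\subsection{Regular numbers}

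\begin{definition}\label{defreg}
The number $x$ is \emph{regular} if
\begin{enumerate}
\item[(i)] for $k\le4$ and $1\le u\le x_k$, the interval $[x_k-u,x_k+u]$
contains at most $uL^{-21}$ poor integers;
\item[(ii)] $b_k(p)>x^{0.79}$ for every prime $p$ and every $k\ge5$.
\end{enumerate}
\end{definition}

\begin{lem}\label{mostreg}
All but $O(X/\log^2X)$ integers $x\in(X,2X]$ are regular.
\end{lem}

\begin{proof}
For $k\le4$ we have $x_k\asymp X^{1/k}$. By \eqref{poor} with $A=23$ and
the Hardy--Littlewood maximal inequality, (i) can fail for only
$O(X^{1/k}/\log^2X)$ values of $\lfloor x_k\rfloor$. By \eqref{xk}, each of
these values comes from $O(X^{1-1/k})$ integers $x$.

If (ii) fails at $(p,k)$, then $p^k\ll X$. There are $O(X^{1/5})$ such
pairs, and each confines $x$ to an interval of length
$O(X^{0.79}\log X)$.
\end{proof}

\begin{lem}\label{rich}
Let $x$ be regular, $k\le4$ and $x_k^{1/16}\le u\le x_k^{9/10}$. Every
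interval $I\subset[x_k-u,x_k+u]$ of length $v\ge uL^{-20}$ contains
$\asymp v/L$ primes. If $u\ge x_k^{1/14}$, these primes meet every reduced
class to every modulus at most $L^2$.

In particular, for $x_k^{1/16}\le i\le x_k^{4/5}$, the $i$th prime on
either side of $x_k$ is at distance $\asymp iL$ from $x_k$.
\end{lem}

\begin{proof}
The left half of $I$ contains at least $v/3$ integers $m$ that are not
poor. The intervals $[m,m+m^\nu]$ lie in $I$ and cover each point
$O(x_k^\nu)$ times, which gives the lower bound. The upper bound follows
from Brun--Titchmarsh. If $u\ge x_k^{1/14}$, then also
$(m,m+m^{0.07}]\subset I$.
\end{proof}

\section{The thresholds $x_k$ and the benefit}

\begin{lem}\label{lambda}
Uniformly for $2\le k\le K+1$, we have $x_k\ge x^{1/(2k)}$ and
\begin{align}
\log\lambda_k&=L(k\lambda_k-1)+O(1/x_k),\label{lam1}\\
L(k\lambda_k-1)&=-\frac{L}{L-1}\log k+O\Big(\frac{\log^2k}{L^2}\Big).
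\label{lam2}
\end{align}
Hence $x_k\sim(x/k)^{1/k}$ and $x_k/x_{k+1}\to\infty$, uniformly for
$k\le K$.
\end{lem}

\begin{proof}
Evaluating the increasing function $c_k(t)/\log t$ at $x^{1/(2k)}$ and at
$x^{2/k}$ shows that $v=k\lambda_k$ lies in $[1/2,2]$. By \eqref{xk},
$x_k^k(1-1/x_k)=x\lambda_k$, which gives \eqref{lam1}. This reads
$L(v-1)=\log v-\log k+O(1/x_k)$. Thus $v-1\ll(\log k)/L$, and inserting
$\log v=v-1+O((v-1)^2)$ gives \eqref{lam2}.
\end{proof}

For an integer $M$, let $\mathcal D_k$ be the symmetric difference of
$S_k(M)$ and $S_k(N)$, and let $j_k=|S_k(M)|-|S_k(N)|$. The \emph{benefit}
of $M$ is
\[
\ben M=\ell(M)-\ell(N)-\rho\log\frac MN
=\sum_k\sum_{p\in\mathcal D_k}b_k(p).
\]
The definitions give at once
\begin{align}
\rho\log(\widehat g(n)/M)&=\ben M+n-\ell(M),\label{id1}\\
\log(M/N)&=\Lambda(j)+\sum_k\sum_{p\in\mathcal D_k}|\log(p/x_k)|.
\label{id2}
\end{align}
When $M=g(n)$ we write $j=j(n)$ and
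$T_k=\sum_{p\in\mathcal D_k}|p-x_k|$.

\begin{lem}\label{oneprime}
If $b_k(p)\le\rho/10$ or $k|\log(p/x_k)|\le1$, then, uniformly in $k$,
\[
b_k(p)\asymp x|\log(p/x_k)|\asymp x|p-x_k|/x_k .
\]
\end{lem}

\begin{proof}
The derivative of $\log(c_k(t)/\log t)$ with respect to $\log t$ lies in
$(k-\frac12,k)$. This holds for $t>1$ if $k\ge2$, and for $t>e^2$ if $k=1$.
The hypothesis excludes the case $k=1$, $p<e^2$. Hence
\[
c_k(p)-\rho\log p=\rho\log p\,\big((p/x_k)^\kappa-1\big)
\qquad\text{with}\quad k/2<\kappa<k.
\]
Either hypothesis therefore gives $k|\log(p/x_k)|\le1$ and
$c_k(p)\asymp\rho\log p$. The latter implies $k\log p\asymp L$, and the
lemma follows.
\end{proof}

\begin{lem}\label{necessary}
If $\Delta(n)\le1/10$, then $T_k\ll x_k\Delta(n)/L$ for all $k$, and
\[
\log\frac{g(n)}N=\Lambda(j(n))+O\Big(\frac{\Delta(n)}L\Big),\qquad
0\le\tau(n)-\Lambda(j(n))\le2\Delta(n).
\]
\end{lem}

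\begin{proof}
By \eqref{id1}, $\ben g(n)\le\rho\Delta(n)$. Now use Lemma~\ref{oneprime},
\eqref{id2} and the relation $\Delta(n)=\tau(n)-\log(g(n)/N)$.
\end{proof}

\begin{lem}\label{sufficient}
Let $j\in\Z^K$. Suppose that, for each $k\le K$, there are $|j_k|$ primes
on each side of $x_k$ within a distance $h_k\le x_k^{2/3}$. Put
$U=\sum_k|j_k|h_k/x_k$. There is an absolute constant $C_1$ such that
\[
\tau(n)-\Lambda(j)\ge C_1LU\quad\Longrightarrow\quad
\Delta(n)\le\tau(n)-\Lambda(j).
\]
\end{lem}

\begin{proof}
Let $S_k(M)$ consist of the first $|S_k(N)|+j_k$ primes, with $j_k=0$ for
$k>K$. By Lemma~\ref{lambda} these sets are nested, so they define an
integer $M$. By Lemma~\ref{oneprime} and \eqref{id2}, $\ben M\ll xU$ and
$0\le\log(M/N)-\Lambda(j)\ll U$. Then \eqref{id1} gives
$n-\ell(M)\ge\rho(\tau(n)-\Lambda(j))-O(xU)\ge0$. Hence
$g(n)\ge M\ge Ne^{\Lambda(j)}$.
\end{proof}

\section{Diophantine properties of the $\lambda_k$}\label{secdio}

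\subsection{An estimate for every $x$}

By \eqref{lam1}, a rational approximation to $\lambda_k$ also yields one to
$(\log\lambda_k)/L$. We exploit this with an interpolation determinant and
a zero lemma modelled on those of Laurent, Mignotte and Nesterenko
\cite{LMN}.

\begin{prop}\label{noapprox}
Let $\veps=x^{-1/(20K)}$ and $d_0=\exp(\sqrt L/(60\log^2L))$. For large
$x$, there are no integers $d,a_2,\dots,a_K$ with $1\le d\le d_0$ and
$|d\lambda_k-a_k|\le\veps$ for $2\le k\le K$.
\end{prop}

\begin{proof}
Suppose that there are. For primes $k\le K$ put $\alpha(k)=a_k/d>0$ and
$\beta(k)=ka_k/d-1$. Extend $\alpha$ completely multiplicatively, and
$\beta$ completely additively, to the integers with no prime factor above
$K$. Such an integer $m\le L^{7/2}$ has at most
$\sigma=\lfloor6\log L\rfloor$ prime factors, counted with multiplicity. So
Lemma~\ref{lambda} gives
\begin{equation}\label{ab}
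\log\alpha(m)=L\beta(m)+O(L^2\veps),\quad
L\beta(m)=-\frac{L\log m}{L-1}+O\Big(\frac{\log^2L}{L^2}\Big).
\end{equation}
Let $\mathcal M$ be the set of these integers up to $L^{7/4}$. By
\eqref{ab}, both $\alpha$ and $\beta$ are injective on $\mathcal M$.
Counting products of $s=\lfloor\log(L^{7/4})/\log K\rfloor$ distinct primes
gives $|\mathcal M|\ge(\pi(K)/s)^s=L^{7/6+o(1)}$. Put
\[
B=\big\lfloor\sqrt{L/(30K\sigma)}\big\rfloor,\qquad A=\sigma B,\qquad
H=AB\le L/(30K).
\]

We claim that the $H$ functions $\beta^i\alpha^h$ ($0\le i<A$, $0\le h<B$)
are linearly independent on the product set $\mathcal M\mathcal M$.
Otherwise some sum $\sum_{h\in\mathcal H}F_h(\beta)\alpha^h$ vanishes
there, where the $F_h$ are nonzero polynomials of degree less than $A$ and
$1\le|\mathcal H|\le B$. Choose $|\mathcal H|$ elements $m'$ of
$\mathcal M$, and consider
\[
\det\big(F_h(z+\beta(m'))\,\alpha(m')^h\big)_{m',h}.
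\]
This polynomial in $z$ has degree less than $H$. It is nonzero, because the
generalized Vandermonde determinant $\det(\alpha(m')^h)$ of distinct
positive numbers is nonzero. But it vanishes at $z=\beta(m)$ for every
$m\in\mathcal M$, since the matrix then annihilates $(\alpha(m)^h)_h$. As
$|\mathcal M|>H$, this proves the claim.

There are therefore integers $m_1,\dots,m_H\le L^{7/2}$ for which the
square matrix $Y=(\beta(m_r)^i\alpha(m_r)^h)$ is invertible. Its entries
have the common denominator $d^{A+\sigma B}=d^{2A}$, so
\begin{equation}\label{liouville}
\log|\det Y|\ge-2AH\log d .
\end{equation}

Put $z_r=L\beta(m_r)$, so that $|z_r|\le\sigma$, and put
$f_{ih}(z)=(z/L)^ie^{hz}$. We have $|f_{ih}(z)|\le e^{3A}$ for
$|z|\le e\sigma$. Since $L^3\veps\le e^{-H}$, \eqref{ab} shows that the
entries of $Y$ are $f_{ih}(z_r)+O(e^{3A-H})$. For $0\le t<H$, replace each
$f_{ih}$ by the first $t$ terms of its Taylor series at $0$. This gives a
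matrix of rank at most $t$, whose entries differ from those of $Y$ by
$O(e^{3A-t})$, by Cauchy's inequalities. So the $(t+1)$th singular value of
$Y$ is $O(He^{3A-t})$, and
\[
\log|\det Y|\le H\big(3A+\log H+O(1)\big)-H^2/2 .
\]
With \eqref{liouville} this gives $\log d\ge B/4-2>\log d_0$, a
contradiction.
\end{proof}

\subsection{An estimate for most primes $x$}

\begin{prop}\label{nobox}
Let $1/\log X\le a,b\le\log X$. The proportion of primes $x\in(X,2X]$ for
which some nonzero $j\in\Z^4$ satisfies
\begin{equation}\label{box}
|\Lambda(j)|\le a\delta,\qquad|j_k|\le bJ_k\quad(k=2,3,4)
\end{equation}
is $O((ab^3)^{1/16})$.
\end{prop}

\begin{proof}
Let $f_k(s)$ be the analytic solution of $kf_k=1+s\log f_k$ with
$f_k(0)=1/k$. By \eqref{lam1}, $\lambda_k=f_k(1/L)+O(1/x_k)$. With
$l=\log k$, Lagrange inversion gives
\[
kf_k(s)=1-ls-ls^2-\big(l+\tfrac12l^2\big)s^3
-\big(l+\tfrac32l^2+\tfrac13l^3\big)s^4+\cdots.
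\]
The numbers $\log2,\log3,\log4$ are distinct and nonzero. So the
derivatives of $(f_2,f_3,f_4)$ of orders $1,3,4$ at $0$ span $\R^3$. Let
$C$ and $I_0$ be given by (KM), and let $I=[1/\log2X,1/\log X]$.

Put $\eta=(ab^3)^{1/4}$, which we may suppose at most $1$. With
$L,\delta,J_k$ evaluated at $X$, put $Z_1=\eta L/(a\delta)$ and
$Z_k=bJ_k/\eta$ for $k=2,3,4$. Then $Z_k\ge X^{1/100}$ and, by
\eqref{scales}, $Z_1=Z_2Z_3Z_4$. Define $h(s)\in SL_4(\R)$ by
\[
h(s)j=\Big(Z_1\Big(j_1+\sum_{k=2}^4j_kf_k(s)\Big),\
\frac{j_2}{Z_2},\ \frac{j_3}{Z_3},\ \frac{j_4}{Z_4}\Big).
\]

Let $w\in\bigwedge^r\Z^4$ be nonzero, with $r\le3$. The coordinate of
$h(s)w$ indexed by $E\subset\{1,2,3,4\}$ is constant if $1\notin E$. If
$1\in E$, it equals
\[
\Big(\prod_{k\notin E}Z_k\Big)
\Big(w_E+\sum_{k\notin E}\pm w_{(E\setminus\{1\})\cup\{k\}}f_k(s)\Big).
\]
Thus $\|h(s)w\|$ is $C$-good. For some $E$, the second factor is a
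nontrivial integer combination of $1,f_2,f_3,f_4$. Its supremum on $I_0$ is
$\gg1$, so by $C$-goodness its supremum on $I$ is
$\gg|I|^4\gg\log^{-8}X$. Hence $\sup_I\|h(s)w\|\ge1$. The case $r=4$ is
trivial, and (KM) applies.

Suppose that \eqref{box} has a nonzero solution $j$ at $x$, and that
$|y-x|\le\sqrt X$. Replacing $\lambda_k$ by $f_k(1/\log y)$ changes
$\Lambda(j)/L$ by
\[
\ll\sum_{k=2}^4bJ_kX^{-1/k}\ll X^{-28/120}\log X=o(a\delta/L).
\]
So $\|h(1/\log y)j\|\ll\eta$. By (KM), the $y\in(X,2X]$ admitting such a
vector form a set of measure $O(\eta^{1/4}X)$. Cut $(X,2X]$ into
$\lceil\sqrt X\rceil$ equal intervals. Only $O(\eta^{1/4}\sqrt X)$ of them
can contain an exceptional prime, and each contains $O(\sqrt X/\log X)$
primes.
\end{proof}

\section{An asymptotic formula for $g(n)$}\label{secall}

\begin{theorem}\label{tall}
For all sufficiently large $n$, both $\Delta(n)$ and $\log(g(n+1)/g(n))$
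lie between $0$ and
\[
\exp\Big(-\frac{\sqrt{\log n}}{100(\log\log n)^2}\Big).
\]
\end{theorem}

\begin{proof}
Take $\veps$ and $d_0$ from Proposition~\ref{noapprox}, and consider the
lattice
\[
\Gamma=\big\{(d_0\Lambda(j)/L,\ \veps j_2,\dots,\veps j_K):j\in\Z^K\big\}.
\]
Its dual consists of the vectors
$(d/d_0,(a_2-d\lambda_2)/\veps,\dots,(a_K-d\lambda_K)/\veps)$ with
$d,a_k\in\Z$. By Proposition~\ref{noapprox}, the nonzero ones have length
greater than $1$. Apply (B) to the point $(d_0\tau(n)/L-K,0,\dots,0)$. We
obtain $j$ with
\[
\frac{KL}{2d_0}\le\tau(n)-\Lambda(j)\le\frac{3KL}{2d_0}
\]
and $|j_k|\le K/\veps$ for $k\ge2$. It follows that $|j_k|\le x^{1/(19K)}$
for all $k$, including $k=1$.

Since $x_k\ge x^{1/(2K)}$, Ingham's theorem allows us to take
$h_k=x_k^{2/3}$ in Lemma~\ref{sufficient}. Then
$U\le x^{-1/(10K)}=o(1/d_0)$, and so $\Delta(n)\le3KL/(2d_0)$. Moreover
\[
\log(g(n+1)/g(n))=1/\rho+\Delta(n)-\Delta(n+1)\le2KL/d_0 .
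\]
The theorem follows, since $L\sim\frac12\log n$ and $60\sqrt2<100$.
\end{proof}

\begin{prop}\label{omega}
For every $\beta>19/120$, there are infinitely many $n$ with
$\Delta(n)>x^{-\beta}$.
\end{prop}

\begin{proof}
We may suppose that $\beta<1/6$. By \eqref{lam2} and continuity, for each
large integer $h$ there is a real $y$, with $\log y\asymp h$, at which
$\lambda_2=1/2-1/h$. Let $x$ be a prime within $y^{2/3}$ of $y$. At $x$ we
have $\lambda_2=1/2-1/h+O(x^{-1/3})$.

Suppose that $\Delta(n)\le x^{-\beta}$ throughout the block of $x$. By
Lemma~\ref{necessary}, $j_k^2\ll1+T_k\ll x^{1/k-\beta}$ for $2\le k\le6$.
So $j_1L+j_2\log x_2$ is within $O(x^{-\beta})$ of $(L/2h)\Z$, and
$(j_3,\dots,j_6)$ takes $O(x^{19/40-2\beta})$ values.

For $k\ge7$ we have $T_k<1/2$, so only the integer nearest to $x_k$ can lie
in $\mathcal D_k$. A given prime satisfies $b_k(p)\le\rho/10$ for at most
one such $k$, and then $p^k\ll x$, so that $\min(p,k)\ll L/\log L$. Hence
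only $O(L/\log L)$ pairs $(p,k)$ can occur, and $(j_k)_{k\ge7}$ takes
$x^{o(1)}$ values.

By Lemma~\ref{necessary}, every $\tau(n)$ is then within $O(x^{-\beta})$ of
one of $x^{19/40-2\beta+o(1)}$ points. This allows only
$x^{1+19/40-3\beta+o(1)}=o(x)$ values of $n$, whereas the block has $x$
elements.
\end{proof}

\section{The typical order of $\Delta(n)$}\label{secdelta}

\begin{definition}
Let $0<\eta<1$. A prime $x$ is \emph{$\eta$-admissible} if it is regular
and \eqref{box} has no nonzero solution, either for $a=b=\eta$ or for
$a=L^{-4/5}$, $b=L^{1/5}$.
\end{definition}

By Lemma~\ref{mostreg} and Proposition~\ref{nobox}, the proportion of
primes in $(X,2X]$ that are not $\eta$-admissible is $O(\eta^{1/4})+o(1)$.
It is thus enough to prove the remaining theorems on the blocks of
$\eta$-admissible primes, and then let $\eta$ tend to $0$. \emph{From now
on $\eta$ is fixed, $x$ is $\eta$-admissible, $n$ lies in its block, and
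implied constants may depend on $\eta$.}

\begin{prop}\label{block}
We have $\Delta(n)\ll\delta$. Further, $j_k(n)\ll J_k$ for $k\le4$, and
$S_k(g(n))=S_k(N)$ for $k\ge5$. The block is a union of $O(L/\delta)$
intervals on each of which $j(n)$ is constant.
\end{prop}

\begin{proof}
The vectors $(\Lambda(j)/\delta,j_2/J_2,j_3/J_3,j_4/J_4)$, $j\in\Z^4$, form
a lattice of determinant $1$, by \eqref{scales}. It has no nonzero vector
shorter than $\eta$. By Minkowski's second theorem, its covering radius is
at most some $C_2=C_2(\eta)$. So, for any constant $C_3$, there is $j$ with
\[
|\tau(n)-\Lambda(j)-C_3\delta|\le C_2\delta,\qquad
|j_k|\le C_2J_k\quad(k=2,3,4),
\]
and consequently $j_1\ll J_1$. By Lemma~\ref{rich}, we may take
$h_k\ll J_kL$ for $k\le4$ in Lemma~\ref{sufficient}. Then $LU\ll\delta$ by
\eqref{scales}, with a constant independent of $C_3$. Taking $C_3$ large
gives $\Delta(n)\ll\delta$.

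Now $\ben g(n)\ll\rho\delta=o(x^{0.79})$, so $\mathcal D_k$ is empty for
$k\ge5$ by regularity. For $k=2,3,4$, Lemma~\ref{necessary} gives
$T_k\ll J_k^2L$. There are $O(J_k)$ primes within $J_kL$ of $x_k$, and
$\mathcal D_k$ has at most $T_k/(J_kL)$ other elements. Hence
$j_k(n)\ll J_k$. Since $-1\le\Lambda(j(n))\le L$, we also get
$j_1(n)\ll J_1$, and $j(n)$ takes $O(J_2J_3J_4)=O(L/\delta)$ values.

By admissibility, distinct values of $j(n)$ give values of $\Lambda$ more
than $\delta L^{-4/5}$ apart. But
$\log(g(n)/N)=\Lambda(j(n))+O(\delta/L)$ and $g$ is nondecreasing. So each
value of $j(n)$ is taken on an interval.
\end{proof}

\begin{theorem}\label{tdelta}
The function $\Delta(n)$ has typical order
\[
x^{-13/60}(\log x)^{8/5}\asymp n^{-13/120}(\log n)^{179/120}.
\]
For $k\le4$, $|j_k(n)|$ has typical order $J_k$. For almost all $n$, the
prime powers $p^k$ with $k\ge5$ dividing $g(n)$ are exactly those dividing
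$N$.
\end{theorem}

\begin{proof}
In view of Proposition~\ref{block}, only the lower bounds remain. Fix a
small $\xi>0$. By Lemma~\ref{necessary}, each of the $O(L/\delta)$ values
of $j(n)$ accounts for $O(\xi\rho\delta)$ integers with
$\Delta(n)\le\xi\delta$. The block therefore contains $O(\xi x)$ such
integers.

For $k=2,3,4$, only $O(\xi L/\delta)$ values of $j(n)$ have
$|j_k|\le\xi J_k$. Each is taken $O(\rho\delta)$ times, which again gives
$O(\xi x)$ integers. Finally, $|j_1|\le\xi J_1$ implies $j_2\ll\xi J_2$,
because $\Lambda(j(n))\ll L$.
\end{proof}

\section{The excess of a set of primes}\label{secexcess}

Let $S$ be a set of $\omega$ primes and let $r=p_\omega$. The \emph{holes}
of $S$ are the primes $q\le r$ outside $S$. They are as numerous as the
elements $q'>r$ of $S$. We define the \emph{excess} $e(S)$, and a second
quantity $V(S)$, by
\begin{align*}
e(S)&=\sum_{p\in S}p-\sum_{p\le r}p=\sum_q(r-q)+\sum_{q'}(q'-r),\\
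V(S)&=\sum_q(r-q)^2-\sum_{q'}(q'-r)^2 .
\end{align*}
All the $q$ and $q'$ lie within $e(S)$ of $r$, and $e(S)$ is even if
$2\in S$. If $D=e(S)\le r/2$ and $f$ is one of $\log,c_1,\dots,c_4$,
Taylor's formula gives
\begin{equation}\label{taylor}
\sum_{p\in S}f(p)-\sum_{p\le r}f(p)
=f'(r)D-\tfrac12f''(r)\big(V(S)+O(D^3/r)\big).
\end{equation}

\begin{lem}\label{realize}
Let $k\le4$ and let $r=p_\omega$ satisfy $|r-x_k|\le R_kL^2$. Let $F$ be a
set of at most $L^2$ primes not exceeding $r$.
\begin{enumerate}
\item Let $R_kL^{-17}\le v\le x_k^{4/5}$. There is $z\ll vL^4$ with the
following property. If $D\ge vL^5$ is even and $[r-D+z,\,r-D+z+v]$ contains
an odd prime $q\notin F$, then some set $S\supset F$ of $\omega$ primes has
\[
e(S)=D,\qquad V(S)\ge D^2-O(DvL^4).
\]
\item For every even $D\in[R_k,x_k^{4/5}]$, some set $S\supset F$ of
$\omega$ primes has $e(S)=D$ and $V(S)\ge D^2-O(D^2/L)$.
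\end{enumerate}
\end{lem}

\begin{proof}
1. Let $t=\lfloor L^2\rfloor$ and $I_i=(r+(i-1)v,\,r+iv]$ for $0\le i\le t$.
Lemma~\ref{rich} applies to these intervals with $u=vL^{20}$. So
$A_i=\{(p-1)/2:p\in I_i\}$ has $\gg v/L$ elements. If $A_i$ lay in a
progression of difference $d\ge2$, we would have $d\ll L$. This is
impossible, as $I_i$ contains primes in both classes $\pm1$ modulo $2d$.

By (L), there is $\Sigma=tr+O(t^2v)$ such that every integer of
$[\Sigma,\Sigma+v]$ with the parity of $t$ is a sum $q_1'+\dots+q_t'$ of
primes $q_i'\in I_i$. Fix distinct primes $q_2,\dots,q_t$ in
$I_0\setminus F$, and put $z=\Sigma-r-q_2-\dots-q_t$.

If $D$ and $q$ are as in the statement, then $q<r-v$ and we can write
\[
q+q_2+\dots+q_t+D=q_1'+\dots+q_t' .
\]
Form $S$ from the primes up to $r$ by replacing $q,q_2,\dots,q_t$ with
$q_1',\dots,q_t'$. Then $e(S)=D$. We have $r-q=D-E$ with $E\ll vL^4$, and
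the distances from $r$ of the other exchanged primes add up to $E$. Hence
$V(S)\ge(D-E)^2-E^2=D^2-2DE$.

2. Take $v=DL^{-17}$. Lemma~\ref{rich}, with $u=DL^3$, supplies $q$.
\end{proof}

\section{The typical order of $P^+(g(n))-x$}\label{secP}

For $k\le4$, write $S_k=S_k(g(n))$, $r_k=p_{|S_k|}$ and $D_k=e(S_k)$. We
have
\[
T_k=\sum_{p\in S_k}p-\sum_{p<x_k}p-j_kx_k .
\]
The right side stays nonnegative when $S_k$ is replaced by the set of
primes up to $r_k$, so $D_k\le T_k$. Thus Lemmas~\ref{rich} and
\ref{necessary} and Proposition~\ref{block} give
\begin{equation}\label{apriori}
r_k-x_k\ll J_kL,\qquad D_k\ll x_k\delta/L=o(x_k^{4/5}).
\end{equation}
In particular $2\in S_k$, and $D_k$ is even. Any set of $|S_k|$ primes with
excess at most $x_k^{4/5}$ contains all primes below $x_k/2$ and none above
$2x_k$. Such sets can be substituted for $S_1,\dots,S_4$ independently:
they remain nested, and so define an integer.

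\begin{lem}\label{convex}
Let $k\le4$, and let $q_1<q_2<\cdots$ be the primes outside $S_k$. For
$0\le i\le L^2$ put $F=\{q_1,\dots,q_i\}$, $S^{(i)}=S_k\cup F$ and
$D^{(i)}=e(S^{(i)})$. If $S\supset F$ has the same cardinality and excess
as $S^{(i)}$, then
\[
V(S)\le V(S^{(i)})+O\big((D^{(i)})^3/x_k\big).
\]
\end{lem}

\begin{proof}
We have $q_i\le p_{|S_k|+i}$ for every $i\ge1$, so $D^{(i)}\le D_k$. The
set $S\setminus F$ has the same cardinality and sum as $S_k$, and can be
substituted for it. Suppose that the inequality fails with a large
constant. Since $\log''<0\le c_k''$, \eqref{taylor} shows that the
substitution increases $g(n)$ without increasing $\ell$. This is
impossible.
\end{proof}

\begin{prop}\label{shape}
For $k\le4$ we have $r_k\le P_k(n)\le r_k+2R_k$. If $D_k\ge R_k$, then
$r_k-Q_k(n)=D_k(1+O(1/L))$.
\end{prop}

\begin{proof}
Keep the notation of Lemma~\ref{convex}, and put $r^{(i)}=p_{|S_k|+i}$. By
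Lemma~\ref{rich}, $r^{(i)}\le r_k+R_k$ for $i\le L^2$. If $D^{(i)}>0$, the
least hole of $S^{(i)}$ is $q_{i+1}$, so that
\begin{equation}\label{step}
V(S^{(i)})\le(r^{(i)}-q_{i+1})D^{(i)},\qquad
0\le D^{(i+1)}\le D^{(i)}-(r^{(i)}-q_{i+1}).
\end{equation}
Suppose that $D^{(i)}\ge R_k$. Lemma~\ref{realize}(2) and
Lemma~\ref{convex} give $V(S^{(i)})\ge(D^{(i)})^2(1-O(1/L))$. By
\eqref{step},
\[
r^{(i)}-q_{i+1}=D^{(i)}(1+O(1/L)),\qquad D^{(i+1)}\ll D^{(i)}/L .
\]
The case $i=0$ is the second assertion. Iterating, we reach some $i\le L$
with $D^{(i)}<R_k$. Then
$P_k(n)\le\max S^{(i)}\le r^{(i)}+D^{(i)}\le r_k+2R_k$. The bound
$P_k(n)\ge r_k$ is trivial.
\end{proof}

The device of filling the holes one at a time comes from the recursion used
in \cite{DNZ} to compute the large prime factors of $g(n)$.

\begin{theorem}\label{tP}
For $k=1,2,3$, $|P_k(n)-x_k|$ has typical order $J_kL$. In particular,
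$|P^+(g(n))-x(n)|$ has typical order
\[
x^{17/120}(\log x)^{4/5}\asymp n^{17/240}(\log n)^{209/240}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{tdelta} and Lemma~\ref{rich}, $|r_k-x_k|$ has typical order
$J_kL$. By Proposition~\ref{shape}, $P_k(n)-r_k\ll R_k=o(J_kL)$.
\end{proof}

\begin{rem}
Let $\theta$ and $\psi$ be Chebyshev's functions. We have
$\log g(n)=\log N+O(L)=\theta(x)+(1+o(1))\sqrt{x/2}$. So, for almost all
$n$,
\[
P^+(g(n))-\log g(n)=x-\psi(x)+\big(1-2^{-1/2}+o(1)\big)\sqrt x .
\]
The positive constant is consistent with the observation in \cite{DN1} that
the left side is positive for most $n\le10^6$.
\end{rem}

\section{Comparison of $P^+(g(n))$ with $\mu_1(n)$ and $\mu_2(n)$}
\label{secholes}

\subsection{Exchanges between exponents}

For $k\le4$ put $\gamma_k=c_k'(r_k)$ and $\kappa_k=r_k\gamma_k$. These
depend on $n$ only through $j(n)$. By Lemma~\ref{lambda} and
\eqref{apriori},
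\begin{equation}\label{kappa}
\gamma_k\sim\frac x{x_k},\qquad
\kappa_k=x\Big(1-\frac{\log k}L+O(L^{-2})\Big).
\end{equation}
Put
\[
w_0=n-\ell(g(n)),\quad w_k=\gamma_kD_k,\quad W_k=w_0+\dots+w_k,\quad
E_k=\gamma_kx^{-1/50}.
\]
By \eqref{taylor}, the excess of $S_k$ contributes
\begin{equation}\label{cost}
w_k+O(w_k^2/x)\ \text{ to }\ell(g(n)),\qquad
w_k/\kappa_k+O(w_k^2/x^2)\ \text{ to }\log g(n).
\end{equation}
The same formulas hold for any set substituted for $S_k$. By \eqref{id1}
and \eqref{apriori}, $W_4\ll\rho\delta=x^{94/120}L^{3/5}$. We shall use the
following orders of magnitude.
\[
\begin{array}{c|cccc}
k&1&2&3&4\\ \hline
\gamma_k&1&x^{60/120}&x^{80/120}&x^{90/120}\\
\gamma_kR_k&x^{17/120}&x^{77/120}&x^{87/120}&x^{93/120}
\end{array}
\]
In particular $\gamma_{k-1}R_{k-1}=o(E_k)$ for $k=2,3,4$.

\begin{lem}\label{greedy}
For $k=2,3,4$ we have $W_k^2/x=o(E_k)$ and $W_{k-1}\ll\gamma_kR_k$. If
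$D_k\ge R_k$, then $W_{k-1}<2\gamma_k+E_k$. Also $w_0\ll x^{1/3}$.
\end{lem}

\begin{proof}
We treat $k=4,3,2$ in this order. For $k=4,3$, the first assertion follows
from the bound for $W_4$. For $k=2$, it follows from the bound
$W_2\ll\gamma_3R_3$ obtained at the previous step.

Let $D'$ be the least even integer with $D'>D_k$ and $D'\ge R_k$. Put
$y=\gamma_k(D'-D_k)$, so that $2\gamma_k\le y\ll\gamma_kR_k$, with
$y=2\gamma_k$ if $D_k\ge R_k$. It suffices to show that $W_{k-1}<y+E_k$.

Suppose not. By Lemma~\ref{realize}(2), we can raise the excess of $S_k$ to
$D'$. For $1\le i<k$, we can lower the excess of $S_i$ to any even value in
$[R_i,D_i]$, or to $0$. We can also use any part of the unspent amount
$w_0$. In this way we withdraw from $w_0,\dots,w_{k-1}$ a total lying
between $y+E_k$ and $y+2E_k$.

The errors in \eqref{cost} are $o(E_k)$ and $o(E_k/x)$ respectively. So the
resulting integer $M$ has $\ell(M)\le n$ and
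\[
\log\frac M{g(n)}\ge\frac y{\kappa_k}-\frac{y+2E_k}{\kappa_{k-1}}
-o\Big(\frac{E_k}x\Big).
\]
By \eqref{kappa}, $1/\kappa_k-1/\kappa_{k-1}\gg1/(xL)$, while $E_k=o(y/L)$.
Hence $M>g(n)$, a contradiction.

Finally, $W_1\ll x^{77/120}$ gives $W_1^2/x=o(x^{1/3})$. By \eqref{cost},
raising $D_1$ by an even integer $y\sim x^{1/3}$ increases $g(n)$, and it
adds exactly $y$ to $\ell$. So $w_0<y$.
\end{proof}

\begin{definition}
For $1\le k\le4$, a \emph{$k$-cell} is an interval of the block on which
$j(n)$ and the $D_i$ with $k<i\le4$ are constant.
\end{definition}

\begin{lem}\label{cells}
Let $k\in\{2,3,4\}$, and let $\mathcal I$ be a $k$-cell of length at least
$L\gamma_kR_k$. Apart from $o(|\mathcal I|)$ integers, $\mathcal I$ is a
disjoint union of $(k-1)$-cells $\mathcal I'$ of length $\sim2\gamma_k$, on
each of which
\[
W_{k-1}=n-\min\mathcal I'+O(E_k).
\]
\end{lem}

\begin{proof}
Let $n,n'\in\mathcal I$ and $k<i\le4$. The sets $S_i(g(n))$ and
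$S_i(g(n'))$ have the same cardinality and excess. Apply Lemma~\ref{convex}
with $F$ empty, both at $n$ and at $n'$. It shows that their values of $V$
differ by $O(D_i^3/x_i)$. By \eqref{taylor} and \eqref{apriori}, their
contributions to $\ell$ differ by $O(x\delta^3)=o(E_2)$.

Using \eqref{cost} and Lemma~\ref{greedy} for the exponents up to $k$, we
find a constant $t$ such that, on $\mathcal I$,
\begin{equation}\label{digit}
n-t=W_k+o(E_k)=\gamma_kD_k+W_{k-1}+o(E_k).
\end{equation}
As $W_k\ge0$, we have $t\le\min\mathcal I+E_k$. Since
$W_{k-1}\ll\gamma_kR_k$, it follows that $D_k\ge R_k$ except on the first
$O(\gamma_kR_k)$ integers of $\mathcal I$. We discard these. On the rest,
$0\le W_{k-1}<2\gamma_k+E_k$ and $D_k$ is even.

If $n-t$ is at distance more than $2E_k$ from $2\gamma_k\Z$, then
\eqref{digit} forces $D_k=2\lfloor(n-t)/(2\gamma_k)\rfloor$. So we cut
$\mathcal I$ at the points of $t+2\gamma_k\Z$, remove the integers within
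$2E_k$ of a cut, and discard the two end pieces. The remaining pieces have
the stated properties, by \eqref{digit}.
\end{proof}

\subsection{The first missing prime}

\begin{theorem}\label{tlaw}
For $k=1,2,3$, put
\[
U_k(n)=\frac{x_{k+1}}{2x_k}\big(P_k(n)-Q_k(n)\big).
\]
For all $u_1,u_2,u_3\in[0,1]$, the set of $n$ with $U_k(n)\le u_k$ for
$k=1,2,3$ has natural density $u_1u_2u_3$. In particular,
\[
\frac{P^+(g(n))-\mu_1(n)}{\sqrt{8P^+(g(n))}}
\]
is asymptotically uniformly distributed on $[0,1]$.
\end{theorem}

\begin{proof}
By Proposition~\ref{block}, the block is a union of $O(x^{26/120})$
$4$-cells. Those shorter than $L\gamma_4R_4$ contain $O(x^{119/120}L)$
integers in all. To the others we apply Lemma~\ref{cells} three times in
succession, which is possible since $L\gamma_kR_k=o(\gamma_{k+1})$.

Thus all but $o(x)$ integers of the block lie in nested cells
$\mathcal I_3\supset\mathcal I_2\supset\mathcal I_1$ with
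$|\mathcal I_k|\sim2\gamma_{k+1}$. Up to $o(1)$, the ratio
$W_k/(2\gamma_{k+1})$ is the relative position of $n$ in $\mathcal I_k$.
Each $\mathcal I_3$ is almost entirely tiled by much shorter cells
$\mathcal I_2$, and each $\mathcal I_2$ by much shorter cells
$\mathcal I_1$. So the three relative positions are asymptotically
independent and uniform on $[0,1]$.

By Lemma~\ref{greedy}, $W_{k-1}=o(\gamma_{k+1})$ for $k=1,2,3$. With
\eqref{kappa}, this gives
\[
\frac{W_k}{2\gamma_{k+1}}=\frac{x_{k+1}}{2x_k}D_k+o(1).
\]
Now $R_k=o(x_k/x_{k+1})$. Hence $D_k\ge R_k$ for all but $o(x)$ integers of
the block, and for these Proposition~\ref{shape} gives
$P_k-Q_k=D_k+o(x_k/x_{k+1})$. This proves the joint law. The last assertion
follows from $2x/x_2\sim\sqrt{8x}$ and $P^+(g(n))\sim x$.
\end{proof}

\subsection{The second missing prime}

\begin{theorem}\label{tmu2}
For almost all $n$,
\[
|P^+(g(n))-\mu_2(n)|\le3x^{17/120}.
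\]
Thus, with $P=P^+(g(n))$, for almost all $n$ exactly one prime below
$P-P^{1/7}$ fails to divide $g(n)$.
\end{theorem}

\begin{proof}
Fix one of the cells $\mathcal I_1$ of the previous proof, and write
$r=r_1$. For $m\in\mathcal I_1$, let $M_m$ be obtained from $g(m)$ by
replacing $S_1(g(m))$ with the set of primes up to $r$. Put
$a_m=\ell(M_m)=m-W_1(m)$. By Lemma~\ref{cells},
$a_m=\min\mathcal I_1+O(E_2)$.

Since $c_k(p)$ is even for $k\ge2$, all the numbers $a_m$ and $\ell(g(m))$
have the same parity. If $n\in\mathcal I_1$ has the other parity, then
$g(n)=g(n-1)$. So we need only consider $n\equiv a_m\pmod2$. After
discarding $o(\sqrt x)$ of these, we may suppose that $D_1$ and all the
differences $n-a_m$ lie in $[\sqrt x/L,\,3\sqrt x]$.

Put $\Phi(D)=D/r+D^2/(2r^2)$, and let $m=m(n)$ attain
\[
\Psi(n)=\max_{m\in\mathcal I_1}\big(\log M_m+\Phi(n-a_m)\big).
\]
As $\Phi$ is strictly convex, $a_{m(n)}$ is nonincreasing in $n$. Hence the
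even integers $D^*=n-a_{m(n)}$ are distinct.

Apply Lemma~\ref{realize}(1) with $k=1$, $F=\emptyset$ and $v=R_1L^{-17}$.
The number $z$ does not depend on $n$. By Definition~\ref{defreg}, the
integer $\lceil r-D^*+z\rceil$ is poor for only $o(\sqrt x)$ values of $n$.
For the others, the lemma gives a set $S$ of excess $D^*$. Substituting $S$
for $S_1(M_{m(n)})$ gives an integer $M$ with $\ell(M)=n$. By
\eqref{taylor},
\[
\log g(n)\ge\log M\ge\Psi(n)-O(vL^4x^{-3/2}).
\]
On the other hand $D_1\le n-a_n$, so \eqref{taylor} also gives
\[
\log g(n)\le\Psi(n)-\frac{D_1^2-V(S_1)}{2r^2}+O(x^{-3/2}).
\]
Therefore $D_1^2-V(S_1)\ll vL^4\sqrt x$. By \eqref{step} with $i=0$, the
set $S^{(1)}=S_1\cup\{\mu_1(n)\}$ has excess $D^{(1)}\ll vL^5=o(R_1)$.

The least prime outside $S^{(1)}$ is $\mu_2(n)$. Hence
\[
r-R_1\le r^{(1)}-D^{(1)}\le\mu_2(n)\le r^{(2)}\le r+R_1 .
\]
With Proposition~\ref{shape}, this proves the first assertion. The second
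follows from Theorem~\ref{tlaw}, since $17/120<1/7$.
\end{proof}

\end{document}
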